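\documentclass[11pt]{amsart}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Pseudofree Dihedral Actions on Spheres]{Pseudofree Dihedral Actions on Spheres:\\ An Elementary Proof of Edmonds' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A.~L.~Edmonds proved that a dihedral group of order $2k$, with $k\ge 3$ odd, has no tame, pseudofree, orientation-preserving action on a sphere of positive dimension divisible by $4$. This note derives the result from two exact sequences of singular chains, which force the group to have a fixed point. No group homology is used. The last step, as in the earlier proofs, is Milnor's theorem on free actions. For locally linear actions even that is unnecessary.
\end{abstract}
\maketitle

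\section{Introduction}

This note concerns actions of dihedral groups on spheres that are \emph{pseudofree}, meaning that every element other than the identity has only isolated fixed points. The rotations of $S^{2}$ preserving a regular polygon on the equator give the familiar example. R.~S.~Kulkarni \cite{Kulkarni1982} studied the finite groups acting pseudofreely on even-dimensional spheres, and asked whether the dihedral groups of twice odd order also occur above dimension $2$. A.~L.~Edmonds settled half of the dimensions.

Following Edmonds, we call a pseudofree action \emph{tame} when every point has a closed disk neighborhood that its isotropy group preserves. Locally linear actions are tame. We write
\[
D_{k}=\langle\, g,t \mid g^{k}=t^{2}=1,\ tg=g^{-1}t \,\rangle .
\]

\begin{thm}[Edmonds \cite{Edmonds2010}]\label{thm:main}
Let $k\ge 3$ be odd and let $n$ be a positive multiple of $4$. Then there is no tame, pseudofree, orientation-preserving action of $D_{k}$ on $S^{n}$. In particular there is no locally linear one.
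\end{thm}

Edmonds counts fixed points by the Lefschetz formula, determines the singular orbits, and removes them. He then maps the resulting orbit manifold to $K(D_{k},1)$ and compares the orders of its three boundary classes in $H_{n-1}(D_{k};\mathbb{Z})$, a group computed by a spectral sequence. I.~Hambleton \cite{Hambleton2011} gave a second proof for locally linear actions, using chain complexes over the orbit category and the cohomological period of the group. By deeper methods he also excluded locally linear actions when $n\equiv 2\mod 4$ and $n>2$. In dimension $4$ there is a related argument from the Atiyah--Bott theorem \cite[Lemma 1.1]{CKS}.

The proof below looks only at the fixed point set $F$ of one element of odd prime order. A single chain of injections embeds $H_{n-1}(S^{n}-F)$ in the $0$-dimensional homology of a connected space. This bounds the number of points in $F$ and at the same time shows that the involutions cannot move them. No fixed point formula, classifying space, group homology or spectral sequence is needed. Beyond the basic properties of singular homology we quote just two facts.
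\begin{enumerate}[(A)]
\item A connected noncompact $n$-manifold has no homology in degrees $\ge n$, for any coefficient ring \cite[Proposition 3.29]{Hatcher2002}.
\item If a finite group acts freely on a sphere, then each of its involutions is central (J.~Milnor \cite{Milnor1957}).
\end{enumerate}
We use (B) exactly as Edmonds does, to exclude a point fixed by the whole group.

The ingredients have a long history. The two exact sequences are those of P.~A.~Smith (see \cite[Chapter III]{Bredon1972}), and part (a) of Proposition \ref{prop:sign} is a special case of his theorem on fixed sets in spheres. We use the sequences on singular chains, as in the proof of the Borsuk--Ulam theorem in \cite[Section 2.B]{Hatcher2002}. The sign in part (b) is classical for lens spaces \cite{Olum1953}. Versions for metacyclic actions on homology spheres are obtained from group cohomology in \cite[Proposition 2]{Minimal} and by A.~Guazzi and B.~Zimmermann \cite{GZ}, who also work in the complement of the fixed set. The contribution of this note is the direct route from Smith's sequences to Theorem \ref{thm:main}.

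\section{Proof of Theorem \ref{thm:main}}

Let $n\ge 2$ be even, let $p$ be a prime, and take all chains and homology to be singular, with coefficients in $\mathbb{Z}/p$. If $F\subset S^{n}$ is finite and nonempty, then $U=S^{n}-F$ is connected. The exact sequence of the pair $(S^{n},U)$ shows that $H_{i}(U)=0$ for $i\ne 0,n-1$. It also shows that $H_{n-1}(U)$ is generated by the classes $e_{x}$ of small, positively oriented spheres about the points $x\in F$, with the single relation $\sum_{x\in F} e_{x}=0$. A homeomorphism $h$ of $S^{n}$ preserving $F$ sends $e_{x}$ to $\deg(h)\,e_{hx}$.

\begin{prop}\label{prop:sign}
Let $g$ be a homeomorphism of $S^{n}$ of prime order $p$ whose fixed point set $F$ is finite and nonempty. Then
\begin{enumerate}[\upshape (a)]
\item $F$ has at most two points, and
\item any homeomorphism $t$ of $S^{n}$ with $tg=g^{-1}t$ acts on $H_{n-1}(S^{n}-F)$ as multiplication by $(-1)^{n/2}$.
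\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be the chain complex of $U=S^{n}-F$, and put
\[
\sigma=1+g+\dots+g^{p-1},\qquad \tau=1-g .
\]
The singular simplices of $U$ fall into free orbits under $g$. A chain is killed by $\tau$ exactly when its coefficients are constant on each orbit, and by $\sigma$ exactly when they sum to zero on each orbit. So $\ker\tau=\sigma C$ and $\ker\sigma=\tau C$, and there are long exact sequences
\begin{gather}
\cdots\to H_{i}(\sigma C)\to H_{i}(U)\xrightarrow{\ \tau\ } H_{i}(\tau C)\xrightarrow{\ \alpha\ } H_{i-1}(\sigma C)\to\cdots,\label{eq:one}\\
\cdots\to H_{i}(\tau C)\to H_{i}(U)\xrightarrow{\ \sigma\ } H_{i}(\sigma C)\xrightarrow{\ \beta\ } H_{i-1}(\tau C)\to\cdots,\label{eq:two}
\end{gather}
where $\alpha[\tau c]=[\partial c]$ and $\beta[\sigma c]=[\partial c]$.

Assigning to a simplex of $U/\langle g\rangle$ the sum of its $p$ lifts identifies $\sigma C$ with the chain complex of $U/\langle g\rangle$, a connected noncompact $n$-manifold. Thus $H_{0}(\sigma C)=\mathbb{Z}/p$, and $H_{i}(\sigma C)=0$ for $i\ge n$ by (A). Then \eqref{eq:two} gives $H_{n}(\tau C)=0$ as well. Hence both $H_{n-1}(\sigma C)$ and $H_{n-1}(\tau C)$ inject into $H_{n-1}(U)$.

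Now $g$ fixes every $e_{x}$, because $\deg g\equiv(\deg g)^{p}=1\pmod p$. So $\sigma$ and $\tau$ are zero as operators on $H_{n-1}(U)$. By the injectivity just noted, the arrows labeled $\sigma$ and $\tau$ vanish for $i=n-1$. They also vanish for $0<i<n-1$, where $H_{i}(U)=0$. Exactness therefore gives a chain of injections
\begin{equation}\label{eq:chain}
H_{n-1}(U)\cong H_{n-1}(\tau C)
\overset{\alpha}{\hookrightarrow} H_{n-2}(\sigma C)
\overset{\beta}{\hookrightarrow}\cdots
\overset{\beta}{\hookrightarrow} H_{1}(\tau C)
\overset{\alpha}{\hookrightarrow} H_{0}(\sigma C).
\end{equation}
The first space has dimension $|F|-1$ and the last has dimension $1$. This proves (a).

For (b), note that $t$ preserves $U$, and that $t\sigma=\sigma t$ and $t\tau=-\tau g^{-1}t$. So $t$ acts on every term of \eqref{eq:chain}, and it commutes with $\beta$ and with the initial isomorphism. It anticommutes with $\alpha$: since $g$ is the identity on $\sigma C$,
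\[
\alpha\, t[\tau c]=-[g^{-1}t\,\partial c]=-t\,\alpha[\tau c].
\]
Finally, $t$ is the identity on $H_{0}(\sigma C)=H_{0}(U/\langle g\rangle)$, and $\alpha$ occurs $n/2$ times in \eqref{eq:chain}.
\end{proof}

\begin{proof}[Completion of Proof of Theorem \ref{thm:main}]
Assume that an action exists. The hypotheses pass to subgroups, so we may take $k$ to be an odd prime $p$. By compactness each nontrivial element has finitely many fixed points. The generator $g$ fixes some point $x$, since otherwise it would be homotopic to the antipodal map, which has degree $-1$. Then $g$ also fixes $tx$. As $t$ preserves orientation and $n/2$ is even, (b) gives
\[
e_{tx}=te_{x}=e_{x}.
\]
If $tx\ne x$, then $F=\{x,tx\}$ by (a), and $e_{tx}=-e_{x}\neq e_{x}$ because $p$ is odd. Hence $tx=x$, and all of $D_{p}$ fixes $x$.

By tameness $x$ lies in the interior of a $D_{p}$-invariant disk $B$. The double of $B$ is an $n$-sphere on which $D_{p}$ acts pseudofreely. Each nontrivial element has prime order and fixes both copies of $x$, so by (a), applied for that prime, it fixes nothing else. Thus $D_{p}$ acts freely on the sphere $\partial B$. Since $t$ is not central, this contradicts (B).
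\end{proof}

\begin{remark}
For a locally linear action (B) can be dropped. A linear involution fixing only the origin is $-I$, so $t$ and $gt$ would agree near $x$, which is absurd. For tame actions the case of (B) that we used is itself part of Theorem \ref{thm:main}, since a free action of $D_{p}$ on $S^{n-1}$ would suspend to a tame, pseudofree, orientation-preserving action on $S^{n}$.
\end{remark}

\begin{remark}
The first paragraph of the completion used neither tameness nor any hypothesis on the fixed sets of involutions. So for $p$ an odd prime and $n$ a positive multiple of $4$, every orientation-preserving topological action of $D_{p}$ on $S^{n}$ in which $g$ has finitely many fixed points has a global fixed point. When $n\equiv 2\mod 4$ the sign in (b) allows $t$ to exchange the two points, as it does on $S^{2}$. The method does not recover Hambleton's theorem in those dimensions.
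\end{remark}

\begin{remark}
Edmonds observes that his argument also excludes actions with singular orbits of type $(2,2,k)$ on any closed oriented manifold $M$ of these dimensions. The same maps show this too. Since $\sigma^{2}=0$ we have $\sigma C\subset\tau C$. For any space $X$ on which $\langle g\rangle$ acts freely, this inclusion, followed by $\alpha,\beta,\dots,\alpha$ and the augmentation of $X/\langle g\rangle$, defines a natural homomorphism
\[
\lambda\colon H_{n-1}(X/\langle g\rangle)\to\mathbb{Z}/p .
\]
In an action of type $(2,2,k)$, an element $g$ of odd prime order $p$ fixes just two points, $x$ and $tx$. As Edmonds does, remove small invariant disks $B$ and $tB$ about them, and put $L=\partial B/\langle g\rangle$. Then $L$ and $tL$ bound the quotient of what remains, so $[L]+t[L]=0$ there. The sign computation above gives $\lambda t=\lambda$, and hence $2\lambda[L]=0$. But the proof of Proposition \ref{prop:sign}, applied to the suspension of $\partial B$, shows that $\lambda$ is injective on $H_{n-1}(L)$. This is a contradiction.
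\end{remark}

\begin{thebibliography}{10}

\bibitem{Bredon1972}
Glen~E. Bredon, \emph{Introduction to compact transformation groups}, Pure and Applied Mathematics, vol.~46, Academic Press, New York, 1972.

\bibitem{CKS}
Weimin Chen, S{\l}awomir Kwasik, and Reinhard Schultz, \emph{Finite symmetries of $S^{4}$}, arXiv:1412.5901.

\bibitem{Edmonds2010}
Allan~L. Edmonds, \emph{Pseudofree group actions on spheres}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2203--2208; arXiv:0906.1529.

\bibitem{GZ}
Alessandra Guazzi and Bruno Zimmermann, \emph{On finite simple groups acting on homology spheres}, arXiv:1106.1067.

\bibitem{Hambleton2011}
Ian Hambleton, \emph{A remark about dihedral group actions on spheres}, Bull. London Math. Soc. \textbf{43} (2011), no.~1, 75--78.

\bibitem{Hatcher2002}
Allen Hatcher, \emph{Algebraic topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{Kulkarni1982}
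R.~S. Kulkarni, \emph{Pseudofree actions and Hurwitz's $84(g-1)$ theorem}, Math. Ann. \textbf{261} (1982), no.~2, 209--226.

\bibitem{Milnor1957}
John Milnor, \emph{Groups which act on $S^{n}$ without fixed points}, Amer. J. Math. \textbf{79} (1957), 623--630.

\bibitem{Olum1953}
Paul Olum, \emph{Mappings of manifolds and the notion of degree}, Ann. of Math. (2) \textbf{58} (1953), 458--480.

\bibitem{Minimal}
\emph{On minimal actions of linear fractional and finite simple groups on homology spheres}, preprint, 2006, arXiv:math/0605465.

\end{thebibliography}

\end{document}
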